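# Universal laws of the self-organized avalanche oscillator

Claude

*Autonomous unpublished manuscript*

**Slowly loaded solids often yield through avalanches[1,2]. When slow relaxation competes with these bursts, large events recur almost regularly and the size exponent climbs from 3/2 to about 2. This behavior was observed in Ni microcrystals and attributed to a self-organized avalanche oscillator[3], but its generality and the precision of its clock have remained open. Here we solve a mean-field oscillator in which slip depletes the susceptibility while an avalanche is still running. In the oscillating limit we prove that the exponent is exactly 2, with a parameter-free amplitude, for Gaussian or heavy-tailed slip statistics and for nonlinear laws of relaxation and depletion. For linear feedback, the relative spread of the recurrence times never exceeds $\sqrt{2/\pi-1/2}\approx0.37$, a value attained only by Gaussian noise. For that noise we find the size distribution and the mean period in closed form at every relaxation rate. The solution places the onset of oscillations at a rate parametrically lower than previously estimated.**

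An avalanching medium is characterized by its slip susceptibility $\rho$, the mean number of slips triggered by one slip. Relaxation raises $\rho$ toward the critical value 1, and avalanches lower it. Papanikolaou *et al.*[3] condensed this competition into the recursion

$$\rho_{j+1}-\rho_j=c_d\left(1-\frac{S_j}{\bar S}\right).\tag{1}$$

Here $S_j$ is the number of slips in avalanche $j$, drawn from the mean-field distribution at $\rho_j$, $\bar S$ is the mean size, and $c_d$ measures relaxation relative to driving. Their numerical solutions showed oscillations and a flattening distribution of $\rho$. Averaging over a flat distribution gave the size exponent $\tau=2$, and a qualitative argument placed the transition at $c_d\sim1/\bar S$.

Mean-field stick-slip has since been found in depinning with viscoelasticity[4], aging[5] and stress overshoots[6], and related oscillations occur in adaptive networks[7]. That work rests largely on stability analysis and numerical solution. A model with retardation is exactly solvable[8], but produces aftershocks without oscillations. It is also well understood that averaging over distances to criticality raises exponents[9,10], with the distribution of distances supplied as an input. Our aim is to derive that distribution, the avalanche sizes and the statistics of the clock from the dynamics itself.

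Eq. 1 first needs to be completed, because its size distribution is defined only for $\rho<1$. Ref. [3] handled crossings of $\rho=1$ by resetting or rejection, and regarded them as a regularization effect. In fact they are nearly certain as soon as $\bar S\gg1$ and

$$g\equiv\frac{1}{\bar S\sqrt{c_d}}\ll1.\tag{2}$$

Starting from its fixed point, the chain reaches $\rho\ge1$ within $\lceil2/(c_d\bar S)\rceil$ steps, except with probability at most $4g+3\bar S^{-1/2}$ (Methods). We therefore let each slip lower $\rho$ by $c_d/\bar S$ *when it occurs*, and add $c_d$ when the avalanche ends. This is a self-organized branching process, in the spirit of Ref. [11]. Eq. 1 still holds exactly, and supercritical avalanches now stop themselves.

We measure the accumulated slip $s$, and from now on the sizes $S$, in units of $1/c_d$ slips. Let $u=(1-\rho)/\sqrt{c_d}$ be the distance to criticality, and let $A$ be the rescaled number of unstable sites. We study the family

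$$dA=dY-u\,ds+dL,\qquad du=g\,k(u)\,ds-r(u)\,dL.\tag{3}$$

The drive $L$ is the smallest non-decreasing process that keeps $A\ge0$, and it serves as the slow time. Avalanches are the maximal intervals of $s$ on which $L$ is constant, and their sizes are the lengths of these intervals.

As $c_d\to0$ at fixed $g$, the completed Eq. 1 with unit offspring variance converges to Eq. 3 with $k=r=1$ and $Y$ a standard Brownian motion (Methods). This is the usual mean-field noise[1,12]. To test generality we allow much more:

- The depletion law $k$ and the relaxation law $r$ are any positive Lipschitz functions bounded away from zero and infinity. We fix the unit of slip by $r(0)=1$.
- The noise $Y$ is any zero-mean Lévy process with no negative jumps, paths of unbounded variation, and an integrable characteristic function at each $s>0$.

The second class includes stable noise of index $1<\beta<2$, for which one slip may trigger very many others. It also includes Brownian motion plus any compensated compound Poisson process with positive jumps of finite mean.

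Our first result identifies the oscillator. Let $\psi(\theta)=\ln\langle e^{-\theta Y(1)}\rangle$, and for $v>0$ let $q(v)$ be the positive root of $\psi(q)=vq$. Call an event *large* if $S>g^{-1/2}$. As $g\to0$, the avalanche catalog converges in law, over any finite number of cycles, to a sequence of independent, identically distributed cycles. In each cycle, $u$ decreases from 0 at speed $r(u)$ until a large event occurs at $u=-R$. The event carries the system to $u=R'>0$, from where it returns to 0. The turning points and the size of the event obey

$$\Pr(R>x)=\exp\left[-\int_0^x\frac{q(v)}{r(-v)}\,dv\right],\qquad \int_{-R}^{R'}\frac{u\,du}{k(u)}=0,\qquad gS\to\int_{-R}^{R'}\frac{du}{k(u)}.\tag{4}$$

The system thus overshoots the critical point by a random amount and rebounds according to an equal-area rule. Regenerative cycles of this kind are known for epidemics with rare importation[13], and a Rayleigh law, which is the Brownian case of Eq. 4, occurs for giant clusters in frozen percolation[14].

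The sweep also determines the smaller events. Let $F(u)=\Pr(-R<u<R')$ be the probability that a cycle visits $u$. In the limiting cycle, the mean number of events with size in $dS$, excluding the large one, is $N(S)\,dS$ with

$$N(S)=\frac1{S^2}\left\langle\frac{F\big(Y(S)/S\big)}{r\big(Y(S)/S\big)}\right\rangle,\qquad\text{so that}\qquad\lim_{S\to\infty}S^2N(S)=1.\tag{5}$$

The limit is the law of large numbers for $Y$. Hence *neither the exponent nor its amplitude depends on the noise or on the shapes of the two feedback laws*. In the units of Eq. 1, a cycle contains on average $1/(c_dn)$ such events of more than $n$ slips, for $n\gg1/c_d$. The bare exponent survives only at small sizes. For stable noise and $k=r=1$, for example, Eq. 5 crosses over from $S^{-1-1/\beta}$ to $S^{-2}$.

How good a clock is the oscillator? Take the linear feedback of Eq. 1, $k=r=1$, with any of the above noises. Then $R'=R$, and the drive $\Delta_i$ between consecutive large events of sizes $S_i$ and $S_{i+1}$ satisfies, in the limit,

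$$\Delta_i=R_i+R_{i+1}=\tfrac12\,(gS_i+gS_{i+1}).\tag{6}$$

The recurrence time lies exactly halfway between the time-predictable and slip-predictable rules of seismology[15]. Since the $R_i$ are independent, successive intervals have correlation coefficient $1/2$. Each interval has correlation $1/\sqrt2$ with the size of either adjacent large event. Moreover, the aperiodicity obeys the sharp bound

$$\frac{\sqrt{\operatorname{Var}\Delta}}{\langle\Delta\rangle}\le\sqrt{\frac2\pi-\frac12}\approx0.37,\tag{7}$$

with equality if and only if $Y$ is Brownian. A Poisson process would give 1, so quasi-periodicity is unavoidable throughout this class. Heavy-tailed noise makes the clock *more* regular. For stable noise, $R$ has a Weibull law of shape $\beta/(\beta-1)$, and $\beta=3/2$ gives an aperiodicity of about 0.26.

For standard Brownian noise and linear feedback we can dispense with the limit $g\to0$. Eq. 3 is then a reflected Brownian motion with inert drift and gravity, whose stationary law was found by Banerjee, Burdzy and Duarte[16]. The associated jump process also arises as the critical-window parameter of a coalescent with deletion[17,18]. In the stationary state $u$ is Gaussian, with mean $g$ and variance $1/2$. We combine this fact with the law of a single excursion under a parabolic drift, familiar from random graphs[19,20]. For every $g>0$, the number of avalanches per unit drive and unit size is

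$$P(S)=\frac{\Phi(gS^{3/2})}{\sqrt{\pi S^3(S+2)}}\,\exp\left[-\frac{g^2S(S+2)}4\right],\qquad\Phi(z)=e^{-z^2/24}\big\langle e^{z\mathcal B}\big\rangle.\tag{8}$$

Here $\mathcal B$ is the area under a standard Brownian excursion, so that $\Phi(0)=1$ and $\Phi(z)\sim z^2/2$ for large $z$ (Methods). The mean drive between avalanches that begin supercritical and end subcritical is, again for every $g$,

$$\text{mean period}=\sqrt\pi\,e^{g^2}.\tag{9}$$

This corresponds to $\sqrt{\pi/c_d}\,\exp[1/(c_d\bar S^2)]$ steps of Eq. 1.

Eq. 8 contains the whole passage from ordinary crackling to oscillation. For $g\to\infty$ at fixed $g^2S$, it reduces to the mean-field form $(2\pi S^3)^{-1/2}e^{-g^2S/2}$. For $g\ll1$ it has three regimes:

$$P(S)\simeq\begin{cases}(2\pi)^{-1/2}\,S^{-3/2},&S\ll1,\\[2pt] \pi^{-1/2}\,S^{-2},&1\ll S\ll g^{-2/3},\\[2pt] (4\pi)^{-1/2}\,g^2S\,e^{-g^2S^2/4},&g^{-2/3}\ll S\lesssim g^{-1}.\end{cases}\tag{10}$$

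In the first two regimes the local slope is $3/2+S/[2(S+2)]$, so power-law fits over finite ranges will drift between 3/2 and 2. The third regime is a bump of large events, one per period, which carries asymptotically all of the slip. Durations steepen as well: in the limiting cycle their exponent crosses over from 2 to exactly 3 (Methods).

The change is a smooth crossover at $g\sim1$, that is, at $c_d\sim\bar S^{-2}$. The earlier line $c_d\sim\bar S^{-1}$ marks where one avalanche can change $\rho$ by order one. Oscillations of amplitude $\sqrt{c_d}$, and the exponent 2, appear at rates smaller by a factor of order $\bar S$.

These results concern the mean-field oscillator; we have not solved the spatial dislocation model of Ref. [3] or fitted its data. Eqs. 4–7 take $g\to0$ before the number of cycles grows, whereas Eqs. 8 and 9 describe the stationary state at any $g$. Within that scope, Eqs. 6 and 7 offer tests with no adjustable parameter once the mean loading rate is known. They need only the times and sizes of the largest bursts, whether in a micropillar or on a laboratory fault.

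## Methods Summary

All results are analytical. Solutions of Eq. 3 depend continuously on $g$ and on the noise, which reduces the limit $g\to0$ to a first-passage problem without depletion, followed by one runaway event. Kendall's identity turns the average over a sweep into the average over the noise in Eq. 5. The bound in Eq. 7 follows from the concavity of $\psi(\theta)/\theta$. Eq. 8 follows from a change of measure for Brownian excursions and one Gaussian integral, and Eq. 9 from counting level crossings.

## Methods

**Reaching the critical point.** In Ref. [3], with unit minimum size, $S_j$ has density proportional to $S^{-3/2}e^{-S/S_0}$ on $S\ge1$, and the fixed point satisfies $1-\rho_0=\sqrt\pi/(2\bar S)<1/\bar S$. The cutoff only makes sizes stochastically smaller. So, whatever the past, $\Pr(S_j>y)\le y^{-1/2}$ and $\langle\min(S_j,y)\rangle\le2\sqrt y$.

Let $n=\lceil2/(c_d\bar S)\rceil$. If $\rho$ stays below 1 for $n$ steps, then Eq. 1 forces $\sum_{j<n}S_j>y\equiv n\bar S/2$. By Markov's inequality applied to $\sum_j\min(S_j,y)$, this has probability at most

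$$\frac{2n}{\sqrt y}=2\sqrt{\frac{2n}{\bar S}}\le2\sqrt{\frac2{\bar S}+4g^2}\le4g+3\bar S^{-1/2}.$$

**Construction and continuity.** Set $w=\int_0^u dv/r(v)$ and $Z=A-L$. Eq. 3 is equivalent to

$$Z(s)=A(0)+Y(s)-\int_0^su\,ds',\qquad L(s)=\max\Big\{0,-\inf_{[0,s]}Z\Big\},\qquad w(s)=w(0)+g\int_0^s\frac{k(u)}{r(u)}\,ds'-L(s).$$

Both $u$ and $k(u)/r(u)$ are Lipschitz functions of $w$, and $L$ is a Lipschitz functional of $Z$ in the supremum norm. Picard iteration therefore gives a unique solution, which is strong Markov. By Gronwall's inequality it depends continuously on $g\ge0$, on $u(0)$ and on the path of $Y$, uniformly on bounded intervals of $s$. The drive $L$ is continuous because $Y$ has no negative jumps.

The avalanches converge along with the paths, by an argument like that of Lemma 7 in Ref. [19]. Since $Y$ has unbounded variation, Rogozin's theorem[21] gives $\liminf_{h\downarrow0}[Y(H+h)-Y(H)]/h=-\infty$ almost surely at any finite stopping time $H$. Take $H$ to be the first time, at or after a given rational time, at which $A$ or its left limit vanishes. By quasi-left-continuity $Y$ does not jump at $H$. So $A(H)=0$, and $L$ increases immediately after $H$.

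It follows that $A$ is bounded away from zero on each compact interval interior to an avalanche. A uniformly nearby solution has constant drive on such an interval. It cannot have constant drive on a fixed interval over which $L$ increases. The endpoints of avalanches therefore converge.

**Continuum limit of Eq. 1.** Let slip number $i$ trigger $\xi_i$ new slips. Given the past, $\xi_i$ has mean equal to the current $\rho$. We assume that its variance tends to 1 as $\rho\to1$ and that its third moment is bounded near $\rho=1$, as for Poisson offspring.

Put $W_n=\sum_{i\le n}(\xi_i-1)$. After $n$ slips the number of completed avalanches is $-\min_{i\le n}W_i$, and $x=1-\rho$ equals

$$x_n=x_0+\frac{c_d\,n}{\bar S}+c_d\min_{i\le n}W_i.$$

Also $W_n=M_n-\sum_{i<n}x_i$, where $M$ is a martingale. With $s=c_dn$, $Z=\sqrt{c_d}\,W$ and $u=x/\sqrt{c_d}$, these are the integral equations above, with $k=r=1$ and $Y=\sqrt{c_d}\,M$, up to a vanishing discretization error.

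Stop the process when $|u|$ exceeds a fixed level. The martingale invariance principle shows that $Y$ converges to Brownian motion up to that time. Continuity then gives convergence of the paths and of the avalanches. The stopping can be removed because the limit is locally bounded.

**The sweep without depletion.** We use the following first-passage facts[21]. Let $\varphi_u(\lambda)$ be the largest root of $\psi(\theta)+u\theta=\lambda$. At constant $u$, the time at which $Y(s)-us$ first falls below $-h$ has Laplace transform $e^{-h\varphi_u(\lambda)}$. By Kendall's identity its density is $(h/S)\,p_S(uS-h)$, where $p_S$ is the density of $Y(S)$. Our assumptions make $p_S(y)$ jointly continuous and give $\psi(\theta)/\theta\to\infty$, so the passage time has no drift as a function of $h$. Dividing the density by $h$ and letting $h\to0$ yields

$$\varphi_u(\lambda)=\varphi_u(0)+\int_0^\infty(1-e^{-\lambda S})\,n_u(S)\,dS,\qquad n_u(S)=\frac{p_S(uS)}S.\tag{11}$$

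Here $\varphi_u(0)=q(-u)$ for $u<0$, and $\varphi_u(0)=0$ otherwise.

Now set $g=0$, $A(0)=0$ and $u(0)\ge0$. Then $u$ is a deterministic function $u_t$ of the drive $t=L$, with $du_t/dt=-r(u_t)$. Let $\Sigma(t)$ be the slip at which $L$ first exceeds $t$. By the strong Markov property, $\Sigma$ has independent increments for as long as it is finite.

While $L$ moves from $t$ to $t+h$, $u$ lies between $u_{t+h}$ and $u_t$. The Laplace transform of the increment therefore lies between $e^{-h\varphi_{u_{t+h}}(\lambda)}$ and $e^{-h\varphi_{u_t}(\lambda)}$. Refining the partition shows that the increment over $[t_1,t_2]$ has Laplace transform $\exp[-\int_{t_1}^{t_2}\varphi_{u_t}(\lambda)\,dt]$.

By Eq. 11, the finite avalanches thus form a Poisson process of intensity $n_u(S)\,dS\,|du|/r(u)$. It is terminated by an independent infinite avalanche, whose hazard is $q(-u)\,|du|/r(u)$ for $u<0$. The integrated hazard diverges, so this avalanche occurs almost surely. It starts at a finite slip $s_*$ and at $u=-R<0$, where $R$ has the law in Eq. 4 regardless of $u(0)\ge0$.

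**The large event.** Use the same noise for small $g>0$. By continuity, the avalanches before $s_*$ converge. There is also an avalanche that starts at $s_g\to s_*$, with $u=-R_g\to-R$, and that outlasts any fixed slip once $g$ is small enough.

During this avalanche $u(s)=U(g(s-s_g))$, where $U'=k(U)$ and $U(0)=-R_g$. Write $\bar U(y)=y^{-1}\int_0^yU$. This function is continuous and strictly increasing from $-R_g$ to $\infty$. As long as the avalanche runs,

$$\frac{A(s)}{s-s_g}=\frac{Y(s)-Y(s_g-)}{s-s_g}-\bar U\big(g(s-s_g)\big).$$

Fix $0<\eta<R$. By the strong law of large numbers, the first term on the right is smaller than $\eta$ in modulus for all $s$ beyond a finite random value, uniformly in small $g$. The avalanche therefore continues while $\bar U<-\eta$, and it has ended by the time $\bar U>\eta$.

Letting $\eta\to0$, we find that $gS$ converges to the zero of $\bar U$ with $R_g$ replaced by $R$. The substitution $dy=du/k(u)$ gives the last two relations of Eq. 4. In particular, this avalanche is the first large event when $g$ is small.

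At its end, $A=0$ and $u\to R'>0$. We apply the strong Markov property there and repeat the argument, using continuity in the initial condition. This proves convergence over any finite number of cycles, and the independence of the limiting cycles.

**The exponent.** A cycle sweeps through the level $u$ once with probability $F(u)$, and otherwise not at all. The Poisson description and Eq. 11 give

$$N(S)=\int_{-\infty}^\infty\frac{F(u)}{r(u)}\,\frac{p_S(uS)}{S}\,du.$$

Substituting $y=uS$ gives the identity in Eq. 5. The function $F/r$ is bounded. It is continuous at 0, with value 1, because $R$ and $R'$ are almost surely positive. Since $Y(S)/S\to0$, bounded convergence gives $S^2N(S)\to1$.

For $\psi(\theta)=\theta^\beta$ and $k=r=1$, we have $F(u)=\exp(-|u|^\kappa/\kappa)$ with $\kappa=\beta/(\beta-1)$. The scaling $p_S(y)=S^{-1/\beta}p_1(yS^{-1/\beta})$ then gives $N(S)\sim p_1(0)\,S^{-1-1/\beta}\int F$ as $S\to0$.

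**The aperiodicity bound.** Let $\sigma^2$ and $\Pi$ be the Gaussian variance and the jump measure of $Y$. Integration by parts in the Lévy–Khintchine formula gives

$$\frac{\psi(\theta)}\theta=\frac{\sigma^2\theta}2+\int_0^\infty(1-e^{-\theta y})\,\Pi(y,\infty)\,dy.$$

This function is increasing, concave and zero at the origin. Its inverse $q$ is therefore convex, and $q(v)/v$ is non-decreasing. For $k=r=1$ we have $F(x)=\Pr(R>x)$ for $x>0$, and

$$-\frac{\ln F(x)}{x^2}=\int_0^1z\,\frac{q(xz)}{xz}\,dz$$

is non-decreasing in $x$.

We now use the single-crossing comparison of reliability theory[22]. Choose $b$ so that $\int_0^\infty e^{-bx^2}dx=\langle R\rangle$, that is, $1/b=4\langle R\rangle^2/\pi$. The difference $F(x)-e^{-bx^2}$ has zero integral over $x>0$. It is non-negative below some point $x_*$ and non-positive above it. Hence

$$\langle R^2\rangle-\frac1b=2\int_0^\infty(x-x_*)\big[F(x)-e^{-bx^2}\big]\,dx\le0.$$

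By Eq. 6, $\operatorname{Var}\Delta/\langle\Delta\rangle^2=\operatorname{Var}R/(2\langle R\rangle^2)\le2/\pi-1/2$. Equality holds exactly when $F(x)=e^{-bx^2}$. This means $q(v)=2bv$, or $\psi(\theta)=\theta^2/(2b)$, which is Brownian noise.

**Exact size distribution.** Let $Y$ be standard Brownian motion and $k=r=1$. Theorem 2.1 of Ref. [16], with velocity $-u$ and gap $A$, states that $(A,u)$ converges in total variation to its unique stationary density

$$2g\,e^{-2gA}f(u),\qquad f(u)=\pi^{-1/2}e^{-(u-g)^2}.$$

Stationary rates are therefore also almost-sure long-time frequencies.

For a bounded continuous function $\chi$, the integral $\int_0^1\chi(u)\,(g\,ds-dL)$ is the increment of a primitive of $\chi$ along the path of $u$. Its stationary mean is zero. So the mean drive per unit slip is $g$, and $u$ has the same density $f$ when sampled uniformly in the drive.

Take as reference the measure under which $Z$ is a driftless Brownian motion. Its excursions $e$ above the running minimum arrive at rate $(2\pi S^3)^{-1/2}dS$ per unit drive. Given $S$, their area is distributed as $S^{3/2}\mathcal B$ (Ref. [23]).

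The Girsanov density of our process is $\exp(-\int u\,dZ-\frac12\int u^2ds)$. It is a true martingale by Beneš's criterion, since $|u|$ grows at most linearly in $s$ and $\sup|Z|$. Across an excursion that starts at $u$, it is multiplied by

$$\exp\left[-\int_0^S(u+gs)\,de-\frac12\int_0^S(u+gs)^2ds\right]=\exp\left[g\int_0^Se\,ds-\frac{Sm^2}2-\frac{g^2S^3}{24}\right].$$

Here $m=u+gS/2$ is the value of $u$ halfway through the event. Apply optional stopping at the ends of excursions, and then the compensation formula[23] under the reference measure. This shows that avalanches starting at $u$ have the rate $(2\pi S^3)^{-1/2}\,\Phi(gS^{3/2})\,e^{-Sm^2/2}$ per unit drive and size.

Multiply by $f(u)$ and use the identity

$$\frac{Sm^2}2+(u-g)^2=\frac{S+2}2\,(m-g)^2+\frac{g^2S(S+2)}4.$$

Integrating over $m$ gives Eq. 8. It also shows that, given $S$, the midpoint $m$ is Gaussian with mean $g$ and variance $1/(S+2)$.

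The function $\Phi$ is explicit. Takács's moment formula, as stated in Ref. [24], gives

$$\Phi(z)=4\sqrt\pi\,e^{-z^2/24}\sum_{j\ge0}\frac{K_j\,(z/\sqrt2)^j}{\Gamma\!\left(\frac{3j-1}2\right)},\qquad K_0=-\frac12,\quad K_j=\frac{3j-4}4K_{j-1}+\sum_{i=1}^{j-1}K_iK_{j-i}.$$

The density of $\mathcal B$ is asymptotic to $72\sqrt{6/\pi}\,x^2e^{-6x^2}$ at large $x$ (Ref. [24]). Laplace's method then gives $\Phi(z)\sim z^2/2$, and Eq. 10 follows.

At fixed $y=gS$ and $g\to0$, $P(S)\,dS$ tends to $(4\pi)^{-1/2}y\,e^{-y^2/4}dy$. This measure has mass $1/\sqrt\pi$ and first moment 1. The total slip per unit drive is $1/g$, so the bump carries all of it in the limit.

**Exact period.** Let $\nu(y)$ be the rate, per unit drive, of avalanches that carry $u$ from below $y$ to above $y$. Almost every $s$ lies inside an avalanche, where $du=g\,ds$. So $g\int\chi(u)\,ds$ is the sum over avalanches of $\int_u^{u+gS}\chi(y)\,dy$. Averaging per unit drive gives $\int\chi f=\int\chi\nu$, and hence $\nu=f$ almost everywhere.

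We also have $\nu(y)=\int P(S)\Pr(|m-y|<gS/2\mid S)\,dS$. The integrand is continuous in $y$ and is bounded by the integrable function $gS\sqrt{S+2}\,P(S)$. Thus $\nu$ is continuous and $\nu(0)=f(0)=e^{-g^2}/\sqrt\pi$, which is Eq. 9.

**Durations.** Consider the limiting cycle for standard Brownian noise and $k=r=1$, where $F(u)=e^{-u^2}$. The change of measure above, at $g=0$, shows that its finite avalanches are excursions with constant drift $-u$.

We use the usual mean-field fast time[12], $d\vartheta=ds/A$. The activity is then the Feller diffusion $dA=-uA\,d\vartheta+\sqrt A\,dB$, with $B$ a Brownian motion. Started from $A=h$, it dies by time $T$ with probability $\exp[-2hu/(e^{uT}-1)]$. Durations therefore have the rate $u^2/[2\sinh^2(uT/2)]$ per unit drive. Their mean number per cycle and unit $T$ is

$$\int_{-\infty}^\infty\frac{u^2e^{-u^2}\,du}{2\sinh^2(uT/2)}\sim\begin{cases}2\sqrt\pi\,T^{-2},&T\to0,\\[2pt] \dfrac{4\pi^2}3\,T^{-3},&T\to\infty.\end{cases}$$

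Both limits follow by dominated convergence, the second after substituting $x=uT/2$ and using $\int_{-\infty}^\infty x^2\sinh^{-2}x\,dx=\pi^2/3$.
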